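\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cat}{Cat}

\begin{document}

\title{The winding transition for semi-meanders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study semi-meanders counted with a weight $q$ per loop, by cutting them into irreducible blocks with boundaries of bounded length. For every $q\geq0$, including the case of stamp foldings, we show that their generating function is meromorphic in the disc where the generating function of closed meandric systems converges. Whenever the two growth constants differ and $q>0$, it follows that the asymptotics is purely exponential and that the winding is linear in the size, with Gaussian fluctuations. We prove that this is the case for all $q>q_c$, for a threshold $1\leq q_c<7/2$ at which the two constants agree. This establishes the winding phase predicted by Di Francesco, Golinelli and Guitter in 1996.
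\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper deals with the asymptotic enumeration of semi-meanders, the counterpart of meandric systems for a river which has a source. They model the compact foldings of an open polymer, and the connected ones count the foldings of a strip of stamps. We refer to \cite{DGG97} for an introduction.

A \emph{semi-meander} of order $n$ is a family of disjoint simple closed curves (the \emph{loops}, or \emph{roads}), each of which crosses a half-line (the \emph{river}), with $n$ crossings in total (the \emph{bridges}). The roads may go around the source of the river, and the number of times they do so is the \emph{winding}. Give a weight $q>0$ to each loop. Let $\bar m_n(q)$ be the total weight of the semi-meanders with $n$ bridges, and $m_n(q)$ that of the meandric systems with $2n$ bridges. For $q=0$, we let these symbols denote the numbers of configurations having exactly one loop. The growth constants per bridge are
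$$\bar R(q)=\lim_{n\to\infty}\bar m_n(q)^{1/n},\qquad R(q)=\lim_{n\to\infty}m_n(q)^{1/(2n)},$$
and they satisfy $\bar R(q)\geq R(q)$.

On the basis of exact enumerations, Di Francesco, Golinelli and Guitter \cite{DGG96} conjectured that the model has a phase transition at some value $q_c$. Below $q_c$, the winding should be sublinear and $\bar R=R$. Above $q_c$, one should have $\bar R>R$, the usual power-law correction to $\bar R^n$ should disappear, and the winding should be of order $n$. A positive fraction of this winding should come from \emph{circles}, which are loops with a single bridge. The value $q_c=2$ proposed in \cite{DGG96} was later revised to $q_c\approx1.67$, using arguments from two-dimensional quantum gravity \cite{DGG00,DGJ00}; see also the approximate treatment in \cite{Har98}.

It is elementary that $\bar R(q)>R(q)$ for $q>16$, because $\bar m_n(q)\geq q^n$ and $m_n(q)\leq(16q)^n$. Apart from estimates of this kind and the solvable case $q=1$, we do not know of earlier proofs of these predictions. The rigorous literature is mostly about closed systems, see e.g.\ \cite{AP05,FT23,Arg26}. Our main result shows that there is a transition and proves the description above in the entire phase $q>q_c$.

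\begin{theorem}\label{thm:main}
The set $\{q>0:\bar R(q)=R(q)\}$ has a largest element $q_c$, and $1\leq q_c<7/2$. For every $q>q_c$, and more generally for every $q>0$ such that $\bar R(q)>R(q)$, the following statements hold.
\begin{enumerate}
\item There are $C>0$ and $\theta<1$ such that $\bar m_n(q)=C\bar R(q)^n(1+O(\theta^n))$.
\item Pick a semi-meander of order $n$ with probability proportional to its weight. Its winding has mean $\omega n+O(1)$ and variance $vn+O(1)$, where $\omega,v>0$, and it is asymptotically normal. The same holds for the number of circles, with other positive constants.
\item The function $\bar R$ is analytic near $q$.
\end{enumerate}
\end{theorem}

Since $q_c$ and $R(q)$ are not known, the proof cannot be a perturbative one. It rests on a comparison between semi-meanders and meandric systems which is valid for all weights.

\begin{theorem}\label{thm:mero}
For every $q\geq0$, the series $\sum_n\bar m_n(q)x^n$ extends to a meromorphic function on the disc $|x|<1/R(q)$. Hence, for every $R'>R(q)$, there are finitely many numbers $\lambda_j$ and polynomials $p_j$ (possibly none) such that
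$$\bar m_n(q)=\sum_jp_j(n)\lambda_j^n+O(R'^{\,n}).$$
\end{theorem}

Our approach resembles the method of Fukuda and Nechita \cite{FN19}. They express the series of meandric systems with $n-r$ loops through the irreducible systems of Lando and Zvonkin \cite{LZ93}. A double counting shows that irreducibility bounds the size in terms of $r$, and this finiteness leads to rational functions. We use a notion of irreducibility which depends on a parameter $K$, and forbids certain cuts with at most $K$ edges. The generating function is then a rational expression in finitely many series of irreducible blocks. A different double counting bounds the \emph{height} of a block with $n$ bridges by $2n/K+1$. This is small enough to turn the block into a closed meandric system at little cost.

Let us state what is left open. We do not determine $q_c$, and we do not prove that $\bar R(q)=R(q)$ for all $q<q_c$. In particular, the conjecture $\bar R(0)=R(0)$ for stamp foldings \cite{DGG97} is not proved here. Corollary \ref{cor:stamps} reduces it to a statement about semi-meanders alone.

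The paper is organized as follows. Section \ref{sec:comb} collects the basic combinatorics. In Section \ref{sec:maps} we view semi-meanders as planar maps, and we count those in which the two ends of the river are close to each other. Irreducible blocks are introduced in Section \ref{sec:blocks}. Section \ref{sec:count} contains the proofs of Theorem \ref{thm:mero} and of statements (1)--(3). The bounds on $q_c$ are obtained in Section \ref{sec:bounds}.

\section{Combinatorial aspects of semi-meanders}\label{sec:comb}

The material of this section is standard, see \cite{DGG97,DGG96}. We work on the oriented sphere, where the river is an arc from the source $s$ to the point at infinity $t$. Cutting along the river gives a disc. The bridge $k$ appears twice on its boundary, as $k^+$ on the upper bank and as $k^-$ on the lower bank. This identifies the semi-meanders of order $n$ with the non-crossing pairings of
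$$n^-,\ldots,1^-,1^+,\ldots,n^+.$$
The winding $w(\sigma)$ is the number of pairs of $\sigma$ which join the two banks, and $L(\sigma)$ is the number of loops. A meandric system with $2n$ bridges is a semi-meander of order $2n$ and winding $0$. We set $\wt(\sigma)=q^{L(\sigma)}$ for $q>0$, and $\wt(\sigma)=\mathbf 1_{L(\sigma)=1}$ for $q=0$. We often omit $q$ from the notation.

The \emph{concatenation} of semi-meanders of orders $k$ and $l$ is obtained by placing the first one on the bridges $1,\ldots,k$ and the second one on the bridges $k+1,\ldots,k+l$. The order, the winding, and the numbers of loops and of circles are additive under this operation.

\begin{lemma}\label{lem:fekete}
For every $q\geq0$ the limits $R$ and $\bar R$ exist, and
$$1\leq R\leq\bar R<\infty,\qquad m_n\leq R^{2n},\qquad\bar m_n\leq\bar R^n.$$
Both limits are continuous functions of $q>0$, and $R(1)=\bar R(1)=4$.
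\end{lemma}

\begin{proof}
For $q>0$, concatenation shows that the two sequences are supermultiplicative. For $q=0$, concatenate and then replace the pairs $\{k^+,a\}$, $\{(k+1)^+,b\}$ by $\{k^+,(k+1)^+\}$, $\{a,b\}$. The result is non-crossing and has one loop. It determines the two factors, and it has winding $0$ if they do. Thus Fekete's lemma applies for all $q$.

We have $m_n\leq\bar m_{2n}$ and $\bar m_n\leq(4\max(1,q))^n$. Also $m_n\geq q$ for $q>0$ and $m_n\geq1$ for $q=0$, which gives $R\geq1$. The functions $\log R$ and $\log\bar R$ are finite and convex in $\log q$, hence continuous. Finally, $\bar m_n(1)=\cat_n$ and $m_n(1)=\cat_n^2$.
\end{proof}

A non-empty semi-meander is \emph{prime} if it is not a concatenation of two non-empty ones. Factorization into primes is unique. Therefore, for $q>0$,
\begin{equation}\label{eq:renewal}
\bar m(x):=1+\sum_{n\geq1}\bar m_nx^n=\frac1{1-P(x)},\qquad P(x)=\sum_{\sigma\text{ prime}}q^{L(\sigma)}x^{|\sigma|},
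\end{equation}
where $|\sigma|$ is the order. We keep the notation $\bar m(x)$ when $q=0$.

We also need a transfer matrix, of the kind used in \cite{Jen00}. Consider the pairs having exactly one end among $1^\pm,\ldots,k^\pm$, ordered from the upper bank to the lower bank. Following the roads on the side of the source matches them into a well-formed word of parentheses. The next bridge changes this word by one of the following moves, where $\alpha,\beta,\gamma$ are well-formed words:
\begin{itemize}
\item both banks open a pair: $\alpha\to(\alpha)$;
\item one bank opens a pair and the other one closes a pair: $(\alpha)\beta\to\alpha(\beta)$, or $\alpha(\beta)\to(\alpha)\beta$;
\item both banks close a pair: $(\alpha)\beta(\gamma)\to\alpha(\beta)\gamma$, or $(\alpha)\to\alpha$ with weight $q$;
\item the bridge carries a circle: $\varnothing\to\varnothing$, with weight $q$.
\end{itemize}
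The other moves have weight $1$. If $T$ is the matrix of these weights, then $\bar m_n=(T^n)_{\varnothing\varnothing}$ for $q>0$.

\section{From semi-meanders to planar maps}\label{sec:maps}

A semi-meander $\sigma$ is a connected planar map $G(\sigma)$. Its vertices are the bridges, which have degree $4$, and the points $s,t$, which have degree $1$. Each edge is colored ``river'' or ``road''. Let $d(\sigma)$ be the distance from $s$ to $t$ in this graph. Paths are allowed to use edges of both colors.

\begin{proposition}\label{prop:short}
Let $q\geq0$ and $R'>R$. There is $\varepsilon>0$ such that
$$\sum_{|\sigma|=n,\ d(\sigma)\leq\varepsilon n}\wt(\sigma)=O(R'^{\,n}).$$
\end{proposition}

\begin{proof}
Let $\varepsilon\leq1/4$ and suppose that $d=d(\sigma)\leq\varepsilon n$. Choose a shortest path from $s$ to $t$, and draw a simple arc from $t$ to $s$ close to it, on one side. This arc crosses at most two edges near each inner vertex of the path, so it has $k\leq2d$ crossings with $G(\sigma)$. Together with the river it forms a closed curve $\Gamma$, with $j\leq k$ double points.

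One of the two smoothings of a double point of a closed curve gives again a single closed curve. Performing such smoothings one after the other, we obtain a simple closed curve $\Gamma'$. It crosses every road, and it has $2N=n+k-j$ crossings with the roads in total. Orient $\Gamma'$ and send $s$ to infinity. We get a meandric system $\tau$ with $2N\leq(1+2\varepsilon)n$ bridges. The roads have not been modified, so $\wt(\tau)=\wt(\sigma)$.

We now bound the information needed to recover $\sigma$ from $\tau$. At each smoothed point, join the two branches of $\Gamma'$ by a short segment, which we call a rung. The rungs are disjoint from each other and from the roads, and contracting them gives back $\Gamma$. The river is one of the two arcs of $\Gamma$ between $s$ and $t$.

Each rung lies on one side of $\Gamma'$, and the rungs on a given side form a non-crossing pairing of their ends. They are therefore determined by the positions of their $2j$ ends among the bridges, provided that we record the side of each end and whether it opens or closes its rung. Including the position of $t$ and the choice of the arc, there are at most
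$$2(2N+2j+1)\binom{2N+2j}{2j}4^{2j}$$
possibilities. Here $2N+2j\leq n+4d\leq2n$ and $2j\leq4\varepsilon n$. Summing over $N$ and $j$, and using $m_N\leq R^{2N}$, we find that the total weight is at most
$$O(n^3)\binom{2n}{\lfloor4\varepsilon n\rfloor}4^{4\varepsilon n}R^{(1+2\varepsilon)n}.$$
This is $O(R'^{\,n})$ for $\varepsilon$ small enough.
\end{proof}

\section{Irreducible blocks}\label{sec:blocks}

Let $G$ be a connected planar map with two marked vertices $s,t$ at distance $d$. For $0\leq j<d$, remove the vertices at distance at most $j$ from $s$, and let $O_j$ be the vertex set of the component of $t$ in what remains. Let $H_j$ be the complement of $O_j$, and let $C_j=C_j(G)$ be the set of edges between $H_j$ and $O_j$. We call $C_j$ the \emph{cut of level $j$}.

Every edge of $C_j$ joins a vertex of $H_j$ at distance $j$ from $s$ to a vertex of $O_j$ at distance $j+1$. In particular, the cuts are pairwise disjoint. The set $H_j$ is connected, since it consists of a ball and of some components of its complement. As $O_j$ is connected too, planar duality provides a simple closed curve which crosses each edge of $C_j$ once, and no other edge. This gives a cyclic order on $C_j$.

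The cuts depend on the map in a local way.

\begin{lemma}\label{lem:local}
Let $H\ni s$ and $O\ni t$ be disjoint connected sets of vertices, with no edge between them. Assume that all the vertices of $H$ having a neighbor outside $H$ are at distance $j$ from $s$. Form a map $I$ by contracting $H$ to a vertex $s^*$ and $O$ to a vertex $t^*$, erasing the edges inside these two sets. Write $\dist_I(s^*,t^*)=h+1$.

Then $C_i(I)=C_{j+i}(G)$ for $0\leq i\leq h$. Moreover, a vertex outside $H\cup O$ is at distance $i\leq h$ from $s^*$ in $I$ if and only if it is at distance $j+i$ from $s$ in $G$.
\end{lemma}

\begin{proof}
By considering the last exit of a path from $H$, we get $\dist_G(s,u)=j+\dist_{G/H}(s^*,u)$ for all $u\notin H$. A path from $t$ which avoids the ball of radius $j$ cannot enter $H$. Hence $C_i(G/H)=C_{j+i}(G)$. In $G/H$, the connected set $O$ is at distance $h+1$ from $s^*$. Contracting it changes neither the balls of radius at most $h$ nor the way in which their complements split into components.
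\end{proof}

From now on $G=G(\sigma)$, with $|\sigma|\geq1$, and we fix an integer $K\geq1$. A level $j$ is \emph{narrow} if $|C_j|\leq K$. The levels $0$ and $d-1$ are narrow, because $C_0$ is the edge at $s$ and $C_{d-1}$ is the edge at $t$.

We number the edges of $C_j$ in cyclic order, starting with the first one used by the river on its way from $s$. The \emph{state} of level $j$ records their colors, and which pairs of them are joined by a piece of river or of road inside $H_j$. There are finitely many states for narrow levels. We write $\circ$ for the state with a single edge. As an exception, the last level $d-1$ is given a separate state $\bullet$.

\begin{definition}\label{def:block}
Let $j<j'$ be consecutive narrow levels. The \emph{irreducible block} between them is the edge-colored map $I$ obtained by contracting $H_j$ to $s^*$ and $O_{j'}$ to $t^*$, rooted at the first edge of $C_j$. Its \emph{height} is $h=j'-j$, and its number of bridges is denoted by $|I|$.

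For states $\alpha,\beta$, we let $\mathcal I_{\alpha\beta}$ be the set of blocks which occur between levels of states $\alpha$ and $\beta$ in some semi-meander of positive weight.
\end{definition}

A block contains at least one bridge. By Lemma \ref{lem:local} and the connectedness of $O_j$, it has the following properties.
\begin{enumerate}
\item[(B1)] Removing $s^*$ leaves a connected graph.
\item[(B2)] All the neighbors of $t^*$ are at distance $h$ from $s^*$.
\item[(B3)] For $0<i<h$ we have $|C_i(I)|>K$.
\end{enumerate}
By (B1), $C_0(I)$ is the set of edges at $s^*$. By (B2), $C_h(I)$ is the set of edges at $t^*$. Also by (B2), a shortest path from $s^*$ to a bridge never passes through $t^*$, so removing $t^*$ leaves a connected graph.

The cuts in (B3) are disjoint, and they consist of edges whose two ends are bridges of $I$. There are at most $2|I|$ such edges. This gives the basic inequality
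\begin{equation}\label{eq:height}
h\leq\frac{2|I|}K+1.
\end{equation}

Let $I\in\mathcal I_{\alpha\beta}$. Attaching $I$ to the strands described by $\alpha$ completes a certain number $\ell$ of closed roads, and no closed river. The number $\ell$, and the numbering, colors and pairing of the edges at $t^*$, depend only on $\alpha$ and $I$. We put $\wt(\alpha,I)=q^\ell$ if $q>0$, and $\wt(\alpha,I)=1$ if $q=0$.

\begin{proposition}\label{prop:chain}
Cutting at the narrow levels is a bijection between the non-empty semi-meanders of positive weight and the sequences
$$\circ=\alpha_0,\ I_1,\ \alpha_1,\ \ldots,\ I_p,\ \alpha_p=\bullet,\qquad p\geq1,\quad I_k\in\mathcal I_{\alpha_{k-1}\alpha_k}.$$
If $h_k$ is the height of $I_k$, then
$$|\sigma|=\sum_k|I_k|,\qquad d(\sigma)=1+\sum_kh_k,\qquad\wt(\sigma)=\prod_k\wt(\alpha_{k-1},I_k).$$
\end{proposition}

\begin{proof}
Given such a sequence, delete the vertex $t^*$ of $I_k$ and the vertex $s^*$ of $I_{k+1}$, and join the half-edges having the same number. This produces a planar map $G$. If the sequence comes from a semi-meander, we recover that semi-meander.

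In general, induction on $k$ shows that the strands inside the first $k$ blocks realize the state $\alpha_k$. No closed river is ever completed, so the river edges form a single arc from $s$ to $t$. Thus $G$ is a semi-meander. For $q>0$ its weight is the stated product. For $q=0$, observe that in a semi-meander with one loop, this loop is completed in the last block, since all the blocks contain bridges. Hence $\ell=1$ for the blocks leading to $\bullet$ and $\ell=0$ for the others, and $G$ has exactly one loop.

It remains to see that cutting $G$ returns the given sequence. Let $H^{(k)}$ consist of $s$ and the bridges of $I_1,\ldots,I_k$, and let $O^{(k)}$ be its complement. These sets are connected, by induction, because each block stays connected after the removal of $t^*$ or of $s^*$. Put $j_k=h_1+\cdots+h_k$.

We claim that the vertices of $H^{(k)}$ adjacent to $O^{(k)}$ are at distance $j_k$ from $s$. This is clear for $k=0$. If it holds for $k-1$, we apply Lemma \ref{lem:local} to $H^{(k-1)}$ and $O^{(k)}$. Together with (B2), the lemma proves the claim for $k$. It also shows that $C_{j_{k-1}+i}(G)=C_i(I_k)$ for $0\leq i\leq h_k$. By (B3), the narrow levels of $G$ are exactly $j_0,\ldots,j_p$, and the blocks between them are $I_1,\ldots,I_p$.
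\end{proof}

\section{Counting semi-meanders using irreducible blocks}\label{sec:count}

We gather the generating series of the blocks in the finite matrix
$$B_K(x)_{\alpha\beta}=\sum_{I\in\mathcal I_{\alpha\beta}}\wt(\alpha,I)\,x^{|I|}.$$
We have $B_K(0)=0$, and Proposition \ref{prop:chain} reads
\begin{equation}\label{eq:matrix}
\bar m(x)=1+\big[(1-B_K(x))^{-1}\big]_{\circ\bullet}.
\end{equation}

\begin{proposition}\label{prop:blocks}
Let $q\geq0$ and $R'>R$. If $K$ is large enough, all the entries of $B_K(x)$ converge for $|x|<1/R'$.
\end{proposition}

\begin{proof}
Take $\varepsilon$ from Proposition \ref{prop:short}, and let $K>2/\varepsilon$. Suppose that $\mathcal I_{\alpha\beta}$ is non-empty. By Definition \ref{def:block}, there are a sequence of blocks leading from $\circ$ to $\alpha$ and a sequence leading from $\beta$ to $\bullet$, both possibly empty. We fix them once and for all.

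Inserting $I\in\mathcal I_{\alpha\beta}$ between these two sequences gives a semi-meander $\sigma_I$. By Proposition \ref{prop:chain} and \eqref{eq:height}, the map $I\mapsto\sigma_I$ is injective, and
$$|\sigma_I|=|I|+c_1,\qquad\wt(\sigma_I)=c_2\wt(\alpha,I),\qquad d(\sigma_I)\leq\frac{2|I|}K+c_3,$$
where the constants do not depend on $I$ and $c_2>0$. When $|I|$ is large, we have $d(\sigma_I)\leq\varepsilon|\sigma_I|$. Proposition \ref{prop:short} then gives $[x^n]B_K(x)_{\alpha\beta}=O(R'^{\,n})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mero}]
Let $R'>R$, and choose $K$ as in Proposition \ref{prop:blocks}. The function $\det(1-B_K(x))$ is holomorphic for $|x|<1/R'$ and equals $1$ at the origin. By \eqref{eq:matrix} and Cramer's rule, $\bar m$ is meromorphic in this disc. Letting $R'$ decrease to $R$ proves the first statement. The second one follows by subtracting the polar parts of $\bar m$ in the closed disc $|x|\leq1/R'$.
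\end{proof}

We can now describe the winding phase.

\begin{theorem}\label{thm:phase}
If $q>0$ and $\bar R(q)>R(q)$, then statements \emph{(1)--(3)} of Theorem \ref{thm:main} hold.
\end{theorem}

\begin{proof}
Let $\rho=1/\bar R$. By Pringsheim's theorem, $\rho$ is a singularity of $\bar m$, and by Theorem \ref{thm:mero} it is a pole. The series $P$ from \eqref{eq:renewal} has non-negative coefficients, and $P(x)<1$ for $0\leq x<\rho$. The function $P=1-1/\bar m$ is analytic at $\rho$, with $P(\rho)=1$. Applying Pringsheim's theorem to $P$, we conclude that \emph{the radius of convergence of $P$ is strictly larger than $\rho$}.

The circle is a prime of order $1$, so $\rho$ is the only solution of $P(x)=1$ with $|x|\leq\rho$. It is a simple root. It remains the only one in a slightly larger closed disc $|x|\leq\rho'$ on which $P$ is analytic. This gives (1), with $C=1/(\rho P'(\rho))$.

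Let $\chi$ be the winding, the number of circles, or the number of loops, and define
$$P(x,u)=\sum_{\sigma\text{ prime}}q^{L(\sigma)}u^{\chi(\sigma)}x^{|\sigma|}.$$
Since $0\leq\chi(\sigma)\leq|\sigma|$, this series is analytic for $|x|\leq\rho'$ and $u$ close to $1$. By Rouch\'e's theorem, the equation $P(x,u)=1$ has a unique root $\rho(u)$ in this disc, and $\rho(u)$ is analytic in $u$. As $\chi$ is additive, we get, uniformly for $u$ near $1$,
\begin{equation}\label{eq:quasi}
\sum_{|\sigma|=n}q^{L(\sigma)}u^{\chi(\sigma)}=C(u)\rho(u)^{-n}+O(\rho'^{\,-n}),
\end{equation}
where $C(u)$ is analytic and non-zero. For $\chi=L$ this says that $\bar R(qu)=1/\rho(u)$ for real $u$ near $1$, which proves (3).

For (2), we apply the quasi-powers theorem \cite[Theorem IX.8]{FS09} to \eqref{eq:quasi}. Let $\omega$ and $v$ be the first two derivatives of $z\mapsto-\log\rho(e^z)$ at $0$. The theorem states that $\chi$ has mean $\omega n+O(1)$ and variance $vn+O(1)$, and that it is asymptotically normal if $v>0$. Since $P(\rho)=1$, the weights $q^{L(\sigma)}\rho^{|\sigma|}$ form a probability distribution on the primes. Differentiating $P(\rho(e^z),e^z)=1$ twice, we find in terms of this distribution
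$$\omega=\frac{\mathbb E\chi}{\mathbb E|\sigma|},\qquad v=\frac{\mathbb E(\chi-\omega|\sigma|)^2}{\mathbb E|\sigma|}.$$
Both for the winding and for the number of circles, $\chi/|\sigma|$ equals $1$ for the circle and $0$ for the prime $\{1^+,2^+\},\{1^-,2^-\}$. Hence $\omega>0$ and $v>0$.
\end{proof}

The number of foldings of a strip of $n$ labeled stamps is $n\,\bar m_n(0)$, see \cite{DGG97}. In this case Theorem \ref{thm:mero} has the following consequence.

\begin{corollary}\label{cor:stamps}
If $\liminf_{n\to\infty}\bar m_n(0)\bar R(0)^{-n}=0$, then $\bar R(0)=R(0)$.
\end{corollary}

\begin{proof}
Suppose that $\bar R>R$, and put $u_n=\bar m_n\bar R^{-n}$. The singularities of $\bar m$ on the circle $|x|=1/\bar R$ are finitely many poles. They are simple, since $u_n\leq1$, and $1/\bar R$ is one of them. Therefore $u_n=c+\sum_jc_j\zeta_j^n+o(1)$, with $c>0$, $|\zeta_j|=1$ and $\zeta_j\neq1$. Averaging over $N$ consecutive indices, with $N$ large and fixed, shows that for every large $n$ there is $k\in(n-N,n]$ with $u_k\geq c/2$. The sequence $\bar m_n(0)$ is non-decreasing, by supermultiplicativity. So $u_n\geq c\bar R^{-N}/2$ for all large $n$.
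\end{proof}

Thus any decaying correction to the exponential growth of $\bar m_n(0)$, such as the factor $n^{-2.05\ldots}$ predicted in \cite{DGG00}, would force the equality of the two constants.

\medskip

We close the section by comparing our argument with earlier work. In \cite{FN19} only finitely many irreducible objects contribute to each order of the expansion in the parameter $r$. Here the irreducible blocks are infinite in number, and it is the set of their boundary states which is finite. This is what lets us leave the regime of a large number of loops.

The last step, from a gap between the radii of convergence of $P$ and $\bar m$ to purely exponential asymptotics, is classical. It is the mechanism of the Ornstein--Zernike theory of self-avoiding walks \cite{CC86}, and of supercritical sequences in \cite[Section V.2]{FS09}. The sets $H_j$ are the hulls used in the study of random planar maps, see e.g.\ \cite{Ang03}. The new point is that Propositions \ref{prop:short} and \ref{prop:blocks} produce the gap from the sole assumption $\bar R>R$.

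\section{Explicit bounds for large values of \texorpdfstring{$q$}{q}}\label{sec:bounds}

We separate the two growth constants by the affine function
$$\Lambda(q)=\frac{45+5q}{12}.$$
The upper bound uses the standard two-dimensional representation of the Temperley--Lieb relations; see \cite{DGG97b} for their role in the meander problem. The way we complete a square is inspired by norm formulas in free probability \cite{Leh99}.

\begin{proposition}\label{prop:upper}
For $q\geq2$ we have $R(q)\leq\Lambda(q)$.
\end{proposition}

\begin{proof}
Write $q=\mu+\mu^{-1}$ with $\mu\geq1$. Consider the Hilbert space with an orthonormal basis of vectors $[\,a\,|\,b\,]$, where $a$ is a left-infinite word and $b$ is a right-infinite word in the letters $+,-$. Define a unitary operator $S$ and a bounded operator $A$ by
$$S[\,a\,|\,\epsilon b\,]=[\,a\epsilon\,|\,b\,],\qquad A[\,a\,|\,b\,]=\mu^{1/2}[\,a{+}\,|\,{-}b\,]+\mu^{-1/2}[\,a{-}\,|\,{+}b\,],$$
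where $\epsilon$ is a letter. Evaluating on the basis gives
\begin{equation}\label{eq:TL}
A^*A=q,\qquad A^*SA=S,\qquad A^*S^*A=S^*.
\end{equation}
Let $Z=S+S^*$ and $X=A+A^*+Z$. All the matrix entries of $A$ and $S$ are non-negative.

Read a meandric system from left to right. Let the letters added to the left of the bar represent the open upper arches, and those added to the right the open lower arches. A bridge acts as $A$ if it opens two arches, as $A^*$ if it closes two arches, and as $S$ or $S^*$ otherwise. Different systems give different monomials in the expansion of $X^{2n}$.

The monomial of a system does not touch the initial letters. It evaluates the system as a diagram of cups $A$ and caps $A^*$. The last two relations in \eqref{eq:TL} say that a cup followed by an adjacent cap can be straightened, and the first one gives the value $q$ to a closed loop. So this monomial contributes $q^L$ to each diagonal entry of $X^{2n}$. The other monomials have non-negative contributions. It follows that $m_n(q)\leq\|X\|^{2n}$.

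Put $Q=\frac5{12}+\frac18Z$. The spectrum of $Z$ lies in $[-2,2]$, so $Q\geq\frac16$. We have
$$0\leq(Q^{-1/2}-Q^{1/2}A)^*(Q^{-1/2}-Q^{1/2}A)=Q^{-1}-A-A^*+A^*QA.$$
By \eqref{eq:TL}, $A^*QA=\frac{5q}{12}+\frac18Z$. Hence
$$X\leq\frac{5q}{12}+\varphi(Z),\qquad\varphi(z)=\frac{9z}8+\frac{24}{10+3z}.$$
The function $\varphi$ is convex on $[-2,2]$, and $\varphi(2)=\varphi(-2)=15/4$. Thus $X\leq\Lambda(q)$. Since $X$ is self-adjoint and has non-negative entries, its norm is the top of its spectrum, and $\|X\|\leq\Lambda(q)$.
\end{proof}

\begin{proposition}\label{prop:lower}
For $q\geq7/2$ we have $\bar R(q)>\Lambda(q)$.
\end{proposition}

\begin{proof}
We use the transfer matrix $T$ of Section \ref{sec:comb}. We shall give a finitely supported function $f\geq0$ on words such that $Tf\geq\Lambda f$, with strict inequality at $\varnothing$. In each case the restriction of $T$ to the support of $f$ is an irreducible matrix. Its Perron root is then larger than $\Lambda$, and it is at most $\bar R$, because $\bar m_n=(T^n)_{\varnothing\varnothing}$.

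For $q\geq4$, take the values $25+65/q$, $60$ and $40$ on the words $\varnothing$, $()$ and $(())$, respectively. At $(())$ we need $60q\geq40\Lambda$, which holds. At $()$ we have $qf(\varnothing)+120+40=60\Lambda$. At $\varnothing$ we need $(\Lambda-q)f(\varnothing)<60$. This is equivalent to $35q^2+10q>585$, which holds for $q\geq4$.

For $7/2\leq q\leq4$, take $f(\varnothing)=25+35/q$ and the values in the table below. For each of the five words $\pi$ of length six, put $f((\pi))=\frac23f(\pi)$.
$$
\begin{array}{c|c|l}
\pi&f(\pi)&(Tf)(\pi)\\ \hline
()&60&qf(\varnothing)+120+70=225+25q\\
(())&70&60q+90+66=156+60q\\
()()&45&60+140+45=245\\
((()))&66&70q+56+44=100+70q\\
(())()\ \text{ and }\ ()(())&28&45+(66+28)+56/3=473/3\\
(()())&45&45q+60+30=90+45q\\
()()()&30&70+90+20=180
\end{array}
$$
In the last column, the three terms come from closing two pairs, from the two mixed moves, and from opening two pairs. The inequalities $(Tf)(\pi)\geq\Lambda f(\pi)$ are affine in $q$. They are checked at the endpoints, where $\Lambda(7/2)=125/24$ and $\Lambda(4)=65/12$.

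For the words of length eight in the support, we have $(Tf)((\pi))\geq qf(\pi)\geq\Lambda f((\pi))$, since $q\geq\frac23\Lambda$. Finally, the strict inequality at $\varnothing$ is equivalent to $35q^2-32q>315$, which holds for $q\geq7/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:fekete}, the set $\{q>0:\bar R(q)=R(q)\}$ is closed in $(0,\infty)$ and contains $1$. By Propositions \ref{prop:upper} and \ref{prop:lower}, it does not meet $[7/2,\infty)$. So it has a largest element $q_c\in[1,7/2)$, and $\bar R(q)>R(q)$ for all $q>q_c$. The remaining statements are Theorem \ref{thm:phase}.
\end{proof}

At $q=\infty$, the finiteness argument of \cite{FN19} applies directly to the primes. It justifies the formal large-$q$ expansion of \cite{DGG96}.

\begin{proposition}
For large $q$, the function $\bar R(q)/q$ is the sum of a convergent power series in $1/q$ with integer coefficients, and $\bar R(q)=q+1+2/q+O(q^{-2})$.
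\end{proposition}

\begin{proof}
A circle is always a prime factor by itself. In any other prime, every loop has at least two bridges. Such a prime, with $n$ bridges and $n-r$ loops, therefore satisfies $n\leq2r$. With $\xi=qx$ and $y=1/q$, we obtain
$$P=\xi+\sum_{r\geq1}y^r\,\Pi_r(\xi),$$
where the $\Pi_r$ are polynomials with integer coefficients and degree at most $2r$. There are at most $4^n$ primes of order $n$, so the series converges for $|\xi|<2$ and $|y|<1/64$.

By the implicit function theorem, the equation $P=1$ has an analytic solution $\xi(y)$ with $\xi(0)=1$. Its coefficients are integers, by induction, and so are those of $1/\xi(y)$. For large $q$ it gives the positive root of $P(x)=1$, so that $\bar R=q/\xi(1/q)$. The transfer matrix shows that $P(x)=qx+qx^2+2qx^3+(q^2+4q)x^4+O(x^5)$. Hence $\Pi_1=\xi^2$ and $\Pi_2=2\xi^3+\xi^4$, and $1/\xi(y)=1+y+2y^2+O(y^3)$.
\end{proof}

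\begin{thebibliography}{DGG97b}

\bibitem[Ang03]{Ang03} O. Angel. Growth and percolation on the uniform infinite planar triangulation. \emph{Geom. Funct. Anal.}, 13:935--974, 2003.

\bibitem[AP05]{AP05} M. H. Albert and M. S. Paterson. Bounds for the growth rate of meander numbers. \emph{J. Combin. Theory Ser. A}, 112:250--262, 2005.

\bibitem[Arg26]{Arg26} I. Argunov. Two-weight enumeration and uniform ratio limits for closed meanders. arXiv:2611.35290, 2026.

\bibitem[CC86]{CC86} J. T. Chayes and L. Chayes. Ornstein--Zernike behavior for self-avoiding walks at all noncritical temperatures. \emph{Comm. Math. Phys.}, 105:221--238, 1986.

\bibitem[DGG96]{DGG96} P. Di Francesco, O. Golinelli, and E. Guitter. Meanders: a direct enumeration approach. \emph{Nuclear Phys. B}, 482:497--535, 1996.

\bibitem[DGG97a]{DGG97} P. Di Francesco, O. Golinelli, and E. Guitter. Meander, folding, and arch statistics. \emph{Math. Comput. Modelling}, 26:97--147, 1997.

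\bibitem[DGG97b]{DGG97b} P. Di Francesco, O. Golinelli, and E. Guitter. Meanders and the Temperley--Lieb algebra. \emph{Comm. Math. Phys.}, 186:1--59, 1997.

\bibitem[DGG00]{DGG00} P. Di Francesco, O. Golinelli, and E. Guitter. Meanders: exact asymptotics. \emph{Nuclear Phys. B}, 570:699--712, 2000.

\bibitem[DGJ00]{DGJ00} P. Di Francesco, E. Guitter, and J. L. Jacobsen. Exact meander asymptotics: a numerical check. \emph{Nuclear Phys. B}, 580:757--795, 2000.

\bibitem[FN19]{FN19} M. Fukuda and I. Nechita. Enumerating meandric systems with large number of loops. \emph{Ann. Inst. Henri Poincar\'e D}, 6, 2019. arXiv:1609.02756.

\bibitem[FS09]{FS09} P. Flajolet and R. Sedgewick. \emph{Analytic Combinatorics}. Cambridge University Press, 2009.

\bibitem[FT23]{FT23} V. F\'eray and P. Th\'evenin. Components in meandric systems and the infinite noodle. \emph{Int. Math. Res. Not.}, 2023. arXiv:2201.11572.

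\bibitem[Har98]{Har98} M. G. Harris. A diagrammatic approach to the meander problem. arXiv:hep-th/9807193, 1998.

\bibitem[Jen00]{Jen00} I. Jensen. A transfer matrix approach to the enumeration of plane meanders. \emph{J. Phys. A}, 33:5953--5963, 2000.

\bibitem[Leh99]{Leh99} F. Lehner. Computing norms of free operators with matrix coefficients. \emph{Amer. J. Math.}, 121:453--486, 1999.

\bibitem[LZ93]{LZ93} S. K. Lando and A. K. Zvonkin. Plane and projective meanders. \emph{Theoret. Comput. Sci.}, 117:227--241, 1993.

\end{thebibliography}

\end{document}
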